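\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Profinite almost rigidity in 3-manifolds via boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

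\begin{document}

\begin{abstract}
We give a short proof of Xu's theorem that a compact orientable 3-manifold with empty or toral boundary is determined, up to finitely many possibilities, by the profinite completion of its fundamental group. The new step is a cup product computation on the boundary of a finite cover. It shows at once that cusp slopes and Seifert fibers have finite orbits under profinite automorphisms. Intersection numbers and the homology of Dehn fillings then bound the gluings in the JSJ-decomposition. No profinite classification of Seifert fibered spaces or graph manifolds is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite quotients of a finitely generated group $G$ are assembled in its profinite completion $\wh G=\varprojlim G/K$, where $K$ runs over the normal subgroups of finite index. Two such groups have the same finite quotients exactly when their completions are isomorphic \cite{DFPR82}. We are concerned with how much of a 3-manifold is visible in the completion of its fundamental group.

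\begin{definition}
A member $M$ of a class $\M$ of 3-manifolds is \emph{profinitely almost rigid} in $\M$ if, up to homeomorphism, only finitely many $N\in\M$ satisfy $\wh{\pi_1N}\cong\wh{\pi_1M}$. The class is \emph{profinitely almost rigid} if this holds for all its members.
\end{definition}

\begin{convention}
Unless stated otherwise, 3-manifolds are compact, connected and orientable, and no boundary component is a sphere. Hyperbolic means that the interior has a complete hyperbolic metric of finite volume.
\end{convention}

Wilton--Zalesskii \cite{WZ19} and Wilkes \cite{Wil18b,Wil19} showed that the completion detects the prime decomposition and the JSJ-decomposition. Almost rigidity was proved for $Sol$-manifolds by Grunewald--Pickel--Segal \cite{GPS80}, for closed Seifert fibered spaces and closed graph manifolds by Wilkes \cite{Wil17,Wil18a}, and for hyperbolic manifolds by Liu \cite{Liu23}. Finiteness cannot be improved to uniqueness \cite{Fun13,Hem14}. Xu then settled the general case.

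\begin{mainthm}[Xu {\cite{Xu25}}]\label{thm:main}
If $M$ is a compact orientable 3-manifold whose boundary is empty or a union of tori, then $M$ is profinitely almost rigid among all compact orientable 3-manifolds.
\end{mainthm}

The purpose of this paper is to give a simpler proof. As in \cite{Xu25}, the JSJ-pieces are first confined to a finite list, and the real problem is to bound the gluing maps. Xu does this by describing the boundary action of profinite isomorphisms precisely enough to realize it by homeomorphisms. We track only one or two slopes on each torus, and only up to finite ambiguity. The table compares the two routes.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{1.9cm}|p{7.2cm}|p{4.2cm}|}
\hline
& \textbf{The proof in \cite{Xu25}} & \textbf{This paper}\\ \hline
Cusps & Liu's $\Zh^\times$-regularity, invariance of the Thurston norm, virtual retractions & Lemma \ref{lem:cup}, applied to a class from a special quotient\\ \hline
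Seifert pieces & Wilkes's description of profinite isomorphisms, Hempel pairs, realization by homeomorphisms & Lemma \ref{lem:cup}, applied to a vertical annulus\\ \hline
Gluings & Graph manifolds, then almost auto-symmetry by induction, then mixed manifolds & One argument for all cases (Theorem \ref{thm:gluing})\\ \hline
\end{tabular}
\end{center}

Much more is now known in the hyperbolic case. Hanany \cite{Han26} studies the regularity of profinite isomorphisms, and a preprint of Xu \cite{Xu26} proves that lattices in $\mathrm{PSL}(2,\mathbb C)$ are profinitely rigid among themselves, with $\mathrm{Out}(\wh\Gamma)\cong\mathrm{Out}(\Gamma)$; see also \cite{Hou26}. This could replace the first row of the table, at the cost of a far deeper input, but not the other two. We use none of these results.

\subsection{Ingredients of proof}

\subsubsection{Finite orbits of slopes}
By a \emph{piece} we mean an oriented 3-manifold, other than $T^2\times I$, which has non-empty incompressible toral boundary and is hyperbolic or Seifert fibered. On a Seifert piece we fix a fibration. A \emph{slope} on a torus $T$ is a primitive element of $\pi_1T$.

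\begin{theorem}\label{thm:slopes}
Let $T$ be a boundary torus of a piece $Y$. Let $\gamma$ be any slope on $T$ if $Y$ is hyperbolic, and the regular fiber if $Y$ is Seifert fibered. Then the closed subgroup $\overline{\langle\gamma\rangle}$ has finite orbit under the group of automorphisms of $\wh{\pi_1Y}$ that preserve $\overline{\pi_1T}$.
\end{theorem}

The two cases follow from \cite[Section 7]{Xu25} and from \cite{Wil17} respectively. What is new is their common proof, which rests on the vanishing of $\phi\cup\alpha^*\phi$ on the boundary of a finite cover. The model is the intersection argument that Hatcher used for boundary slopes \cite{Hat82}. For hyperbolic pieces, the class $\phi$ is built in the way Przytycki--Wise build surfaces with prescribed boundary slope \cite[Section 4]{PW18}. Profinite detection of strict boundary slopes is studied by other means in \cite{CY25}.

\subsubsection{Bounding the gluings}
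Intersection numbers between the slopes of Theorem \ref{thm:slopes} bound the gluing maps up to Dehn twists along fibers. The total twist around a Seifert piece changes the Euler number of a Dehn filling, and this Euler number is bounded by torsion in homology. These quantities are versions of the fiber intersection numbers and total slopes in Wilkes's work on graph manifolds \cite{Wil18a}. Similar bookkeeping appears in \cite{Liu20}, and Xu compares Dehn fillings through profinite isomorphisms in \cite{Xu24}.

\subsubsection{Quoted results}
Besides standard 3-manifold theory, we quote the finiteness theorem of Johannson and Swarup, the detection of decompositions, the theorems of Liu and of Grunewald--Pickel--Segal, and results on special groups. Each is stated where it is needed. All predate \cite{Xu25}, and no statement of that paper is used. The reduction to irreducible manifolds follows Xu's.

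\subsection{Structure of the paper}
Sections \ref{sec:prelim} and \ref{sec:detect} collect background and set up the gluing problem. Section \ref{sec:cup} contains the cup product argument. Sections \ref{sec:hyp} and \ref{sec:sfs} apply it to the two kinds of pieces, which proves Theorem \ref{thm:slopes}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The appendix checks that the Wilton--Zalesskii theorem holds for manifolds with boundary.

\section{Profinite completions of 3-manifold groups}\label{sec:prelim}

We use the following elementary facts; see \cite[Section 3.2]{RZ10}. Taking closures matches the finite-index subgroups $K$ of a finitely generated group $G$ with the open subgroups of $\wh G$, and $\overline K=\wh K$. Hence an isomorphism between completions of 3-manifold groups matches finite covers, preserving degree, regularity and $H_1(\,\cdot\,;\Z)$. The completion of $G/\ncl S$ is $\wh G/\overline{\ncl S}$. The ring $\Zh$ is torsion-free, and two integers that differ by a unit of $\Zh$ agree up to sign.

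A 3-manifold group $G$ is residually finite \cite{Hem87}. It is also good \cite{Cav12,AFW15}, so $H^*(G;\mathbb F_2)\cong H^*(\wh G;\mathbb F_2)$. For a boundary torus $T$ of a piece $Y$, write $H_T=\pi_1T=H_1(T;\Z)$. Abelian subgroups of $\pi_1Y$ are separable \cite{Ham01}, so the closure of $H_T$ in $\wh{\pi_1Y}$ is $\wh H_T=\Zh\otimes H_T$. The boundary orientation gives an intersection form $x\cdot y$ on $H_T$, which we extend to $\wh H_T$.

\begin{theorem}[Johannson \cite{Joh79}, Swarup \cite{Swa80}]\label{thm:joh}
Only finitely many 3-manifolds have a given fundamental group.
\end{theorem}

The cited works treat irreducible manifolds with boundary, and the closed irreducible case follows from geometrization \cite[Chapter 2]{AFW15}. In general, the groups of the prime summands are non-trivial free factors. By Grushko's theorem they are bounded in number and have finitely many isomorphism types.

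\section{Profinite detection of decompositions}\label{sec:detect}

Let $\M_0$ be the class of irreducible 3-manifolds with empty or incompressible toral boundary.

\subsection{Prime decomposition}

\begin{theorem}[Wilkes {\cite[Theorem 6.22]{Wil19}}]\label{thm:prime}
Let $M$ and $N$ be 3-manifolds with incompressible boundary and $\wh{\pi_1M}\cong\wh{\pi_1N}$. Then they have the same number of $S^1\times S^2$ summands, and their irreducible summands can be paired so that $\wh{\pi_1M_i}\cong\wh{\pi_1N_i}$.
\end{theorem}

\begin{corollary}\label{cor:reduce}
Theorem \ref{thm:main} holds if the class $\M_0$ is profinitely almost rigid.
\end{corollary}

\begin{proof}
Let $M$ have empty or toral boundary, and let $\wh{\pi_1N}\cong\wh{\pi_1M}$. By Theorem \ref{thm:joh}, it is enough to confine $\pi_1N$ to a finite list.

Attaching a 2-handle along the boundary of a compressing disk, and capping any resulting sphere, does not change the fundamental group. After finitely many such steps, $M$ and $N$ have incompressible boundary, and $\partial M$ is still empty or toral. Pair their summands as in Theorem \ref{thm:prime}; then $M_i\in\M_0$.

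If $\pi_1M_i$ is finite, then so is $\pi_1N_i$, and $N_i$ is closed. Otherwise both manifolds are aspherical, and goodness gives $\chi(\partial N_i)=2\chi(N_i)=2\chi(M_i)=0$. In either case $N_i\in\M_0$. So each $N_i$ has finitely many possibilities, and hence so does $\pi_1N$.
\end{proof}

\subsection{JSJ-decomposition}

Let $X$ be a finite disjoint union of pieces. Let $\TT$ be a set of boundary tori of $X$ with a fixed-point-free involution $T\mapsto T^*$. We call $T\in\TT$ hyperbolic or Seifert according to the piece containing it. If $T$ is Seifert, $h_T\in H_T$ denotes a regular fiber.

A \emph{gluing} is a family of isomorphisms $g_T\colon H_T\to H_{T^*}$, for $T\in\TT$, such that $g_{T^*}=g_T^{-1}$, and $g_Th_T\neq\pm h_{T^*}$ whenever $T$ and $T^*$ are both Seifert. It determines a manifold $X(g)$ up to homeomorphism.

Call $N\in\M_0$ \emph{geometric} if it is hyperbolic, Seifert fibered, or a closed $Sol$-manifold. If $N$ is not geometric, its JSJ-decomposition presents it as some $X(g)$; the condition on fibers comes from minimality. The group $\wh{\pi_1N}$ then acts on a profinite Bass--Serre tree $\wh S_N$. The quotient is the JSJ-graph, and the stabilizers are conjugates of the completed vertex and edge groups \cite{WZ10,Rib17}.

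\begin{theorem}[Wilton--Zalesskii]\label{thm:jsj}
Let $N,N'\in\M_0$ be non-geometric, and either both closed or both bounded. For every isomorphism $f\colon\wh{\pi_1N}\to\wh{\pi_1N'}$ there is an $f$-equivariant isomorphism of unoriented graphs $\Phi\colon\wh S_N\to\wh S_{N'}$.
\end{theorem}

The closed case is \cite[Theorem 4.3]{WZ19}. For boundary see \cite{Wil18b}, or Appendix \ref{app}, where no hypothesis on peripheral subgroups is made. We use the theorem in the following form, which Xu calls a congruent isomorphism.

\begin{corollary}\label{cor:jsj}
In Theorem \ref{thm:jsj}, write $N=X(g)$ and $N'=X'(g')$. There are bijections $Y\mapsto Y'$ of pieces and $T\mapsto T'$ of glued tori, respecting incidence and the involutions, and isomorphisms $f_Y\colon\wh{\pi_1Y}\to\wh{\pi_1Y'}$ and $f_T\colon\wh H_T\to\wh H_{T'}$, such that:
\begin{enumerate}
\item if $T\subset Y$, then $f_Y|_{\wh H_T}$ is $f_T$ followed by a conjugation in $\wh{\pi_1Y'}$;
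\item $f_{T^*}\,g_T=g'_{T'}\,f_T$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\Phi$ descends to an isomorphism $z\mapsto z'$ of JSJ-graphs, whose half-edges are the glued tori. Choose lifts $\tilde z,\tilde z'$ of all vertices and edges, and write $\Phi(\tilde z)=u_z\tilde z'$. Then $u_z^{-1}f(\cdot)u_z$ maps the stabilizer of $\tilde z$ onto that of $\tilde z'$. For a vertex this is $f_Y$. For an edge it gives $f_T$ and $f_{T^*}$, which satisfy (2).

An edge group is included in a vertex group by conjugating with an element $w$ that carries the relevant end of $\tilde e$ to $\tilde v$. Let $w'$ play the same role for $N'$. The two maps in (1) differ by conjugation by $u_v^{-1}f(w)u_ew'^{-1}$. This element fixes $\tilde v'$, so it lies in $\wh{\pi_1Y'}$.
\end{proof}

\begin{definition}\label{def:congruent}
Let $\A\le\prod_{T\in\TT}\mathrm{GL}(\wh H_T)$ be the group of families $(a_T)$ with the following property. For each piece $Y$ of $X$, some automorphism of $\wh{\pi_1Y}$ restricts on every $\wh H_T$, with $T\in\TT$ and $T\subset Y$, to $a_T$ followed by a conjugation. The group $\A$ acts on families of isomorphisms $\wh H_T\to\wh H_{T^*}$ by
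\[
(a\cdot g)_T=a_{T^*}\,g_T\,a_T^{-1}.
\]
Two gluings are \emph{congruent} if they lie in the same $\A$-orbit.
\end{definition}

\section{Virtually homological slopes}\label{sec:cup}

\begin{definition}
A slope $\gamma$ on a boundary torus $T$ of a piece $Y$ is \emph{virtually homological} if there are a finite cover $\wt Y\to Y$ and a class $\phi\in H^1(\wt Y;\Z)$ such that:
\begin{enumerate}
\item $\phi$ vanishes on every boundary torus that does not lie over $T$;
\item $\phi$ vanishes on every closed curve in $\partial\wt Y$ that covers $\gamma$;
\item $\phi$ does not vanish on $\partial\wt Y$.
\end{enumerate}
\end{definition}

These conditions persist when $\phi$ is pulled back to a further finite cover, so the cover may be taken to be regular.

\begin{lemma}\label{lem:cup}
If $\gamma$ is virtually homological, then $\overline{\langle\gamma\rangle}$ has finite orbit under the group of automorphisms of $\wh{\pi_1Y}$ that preserve $\wh H_T$.
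\end{lemma}

\begin{proof}
Put $G=\pi_1Y$. Take $\wt Y$ regular, with group $K\lhd G$, and put $P=H_T\cap K$. Choose a positively oriented basis $\gamma_0,\delta_0$ of $P$ in which $\gamma_0$ is a power of $\gamma$. Deck transformations preserve orientation and permute the tori $T_1,\dots,T_r$ over $T$ transitively. So there are $u_j\in G$ such that
\[
\gamma_j=u_j\gamma_0u_j^{-1},\qquad \delta_j=u_j\delta_0u_j^{-1}
\]
form a positively oriented basis of $\pi_1T_j$. We have $\phi(\gamma_j)=0$, and the integers $n_j=\phi(\delta_j)$ are not all zero.

There are only finitely many continuous homomorphisms $\wh G\to G/K$. Hence, among the automorphisms preserving $\wh H_T$, those that preserve $\wh K$ and induce the identity on $\wh G/\wh K$ form a subgroup of finite index. Let $\alpha$ belong to this subgroup. It preserves $\wh P=\wh H_T\cap\wh K$, so
\[
\alpha(\gamma_0)=\gamma_0^{\lambda}\delta_0^{\nu}\qquad\text{for some }\lambda,\nu\in\Zh .
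\]

Extend $\phi$ to a homomorphism $\wh K\to\Zh$, and let $\psi=\phi\circ\alpha|_K\in H^1(\wt Y;\Zh)$. Since $\alpha(u_j)\in\wh Ku_j$, the element $\alpha(\gamma_j)$ is conjugate in $\wh K$ to $\gamma_j^\lambda\delta_j^\nu$. Thus $\psi(\gamma_j)=\nu n_j$. Now $\partial\wt Y$ is null-homologous in $\wt Y$, and $\phi$ vanishes on the boundary tori other than the $T_j$. Therefore
\[
0=\langle\phi\cup\psi,[\partial\wt Y]\rangle
=\sum_{j=1}^r\bigl(\phi(\gamma_j)\psi(\delta_j)-\phi(\delta_j)\psi(\gamma_j)\bigr)
=-\nu\sum_{j=1}^r n_j^2 .
\]
The last sum is a positive integer, so $\nu=0$. As $\wh H_T/\overline{\langle\gamma\rangle}\cong\Zh$ is torsion-free, it follows that $\alpha(\gamma)\in\overline{\langle\gamma\rangle}$. The same holds for $\alpha^{-1}$, so $\alpha$ preserves $\overline{\langle\gamma\rangle}$.
\end{proof}

\section{Finite-volume hyperbolic 3-manifolds}\label{sec:hyp}

We quote two theorems. The first, together with Theorem \ref{thm:joh}, says that the class of hyperbolic 3-manifolds is profinitely almost rigid.

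\begin{theorem}[Liu {\cite[Theorem 1.1]{Liu23}}]\label{thm:liu}
Only finitely many hyperbolic 3-manifold groups have a given profinite completion.
\end{theorem}

The second combines the virtual compact specialness of cusped hyperbolic 3-manifold groups with the Special Quotient Theorem for groups hyperbolic relative to abelian subgroups.

\begin{theorem}[Wise {\cite[Chapters 15 and 17]{Wis21}}; see also \cite{PW18}]\label{thm:wise}
Let $P_1,\dots,P_k$ be the groups of the boundary tori of a hyperbolic piece $Y$. There are finite-index subgroups $P_j^\circ\le P_j$ such that, for all non-trivial subgroups $R_j\le P_j^\circ$, the group $Q=\pi_1Y/\ncl{R_1,\dots,R_k}$ is virtually compact special and each $P_j/R_j$ embeds in $Q$.
\end{theorem}

\begin{lemma}\label{lem:hyp}
Every slope on the boundary of a hyperbolic piece is virtually homological.
\end{lemma}

\begin{proof}
Let $\gamma,\delta$ be a basis of $P_1=H_T$. Choose $n\ge1$ with $\gamma^n\in P_1^\circ$, and apply Theorem \ref{thm:wise} with $R_1=\langle\gamma^n\rangle$ and $R_j=P_j^\circ$ for $j\ge2$. The image $\bar\delta$ of $\delta$ in $Q$ has infinite order. Cyclic subgroups of virtually compact special groups are virtual retracts \cite[Corollary 1.6]{Min21}. So some finite-index subgroup $Q_0\le Q$ contains $\bar\delta$ and has a homomorphism to $\Z$ sending $\bar\delta$ to $1$.

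Let $K\le\pi_1Y$ be the preimage of $Q_0$, and let $\phi\colon K\to\Z$ be the composite. Then $\phi(\delta)=1$. An element of $K$ that is conjugate in $\pi_1Y$ into $\langle\gamma\rangle$, or into $P_j$ with $j\ge2$, has finite order in $Q$. Hence $\phi$ kills it.
\end{proof}

\section{Seifert fibered spaces}\label{sec:sfs}

We refer to \cite{Sco83} for the classical theory. A \emph{vertical annulus} is the preimage of a properly embedded arc in the base orbifold that avoids the cone points.

\subsection{The fiber slope}

\begin{lemma}\label{lem:fiber}
On each boundary torus $T$ of a Seifert piece $Y$, the regular fiber is virtually homological.
\end{lemma}

\begin{proof}
The group $\pi_1Y$ is non-abelian and residually finite, so $Y$ has a finite regular cover with non-abelian deck group. The image of $H_T$ in the deck group is a proper subgroup, so at least two tori lie over $T$. Join two of them by a vertical annulus, and let $\phi$ be its Poincar\'e dual.
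\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Combine Lemma \ref{lem:cup} with Lemmas \ref{lem:hyp} and \ref{lem:fiber}.
\end{proof}

\subsection{Euler numbers and almost rigidity}

\begin{lemma}\label{lem:euler}
The Euler number $e$ of a closed Seifert fibered space $Z$ is bounded in absolute value by a constant depending only on $\wh{\pi_1Z}$.
\end{lemma}

\begin{proof}
Assume $e\ne0$, and let $(p_j,q_j)$ be the unnormalized Seifert invariants, so that $e=-\sum q_j/p_j$. If the base is orientable, $H_1(Z;\Z)$ is the sum of a free abelian group and the abelian group
\[
\Bigl\langle c_1,\dots,c_r,h\Bigm| p_jc_j+q_jh=0,\ \textstyle\sum c_j=0\Bigr\rangle .
\]
The latter has order $|e|\prod p_j\ge|e|$, by computing a determinant. If the base is non-orientable, a double cover of $Z$ has orientable base and Euler number $\pm2e$. So $|e|$ is at most the largest order of the torsion in $H_1$ of a cover of degree at most two, and this is determined by $\wh{\pi_1Z}$.
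\end{proof}

\begin{proposition}\label{prop:geometric}
The class of geometric manifolds in $\M_0$ is profinitely almost rigid.
\end{proposition}

\begin{proof}
A finite union of almost rigid classes is almost rigid. Hyperbolic manifolds are covered by Theorem \ref{thm:liu}. The groups of $Sol$-manifolds, and of Seifert fibered spaces whose base orbifold has $\chi\ge0$, are virtually polycyclic. Only finitely many virtually polycyclic groups have a given completion \cite{GPS80}, so Theorem \ref{thm:joh} deals with these.

There remain Seifert fibered spaces whose base has $\chi<0$. Fix one, say $Z$. It has a regular cover $\wt Z$, of some degree $d$, which is a circle bundle over an orientable surface $F$ with $\chi(F)<0$. Let $Y$ be another such space with the same completion, and let $\wt Y$ be the corresponding cover. The map
\[
q\colon\wh{\pi_1\wt Y}\cong\wh{\pi_1\wt Z}\longrightarrow\wh{\pi_1F}
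\]
is onto and has central kernel. Every open subgroup of $\wh{\pi_1F}$ is a completed surface group, and so has trivial center \cite{And74}. Also $\wh{\pi_1F}$ is torsion-free, since a non-trivial element survives in the torsion-free abelianization of some open subgroup.

The regular fiber $h$ of $\wt Y$ is central in a subgroup of index at most two, so $q(h)=1$. An exceptional fiber of $\wt Y$ would be a root of $h$. It would therefore lie in $\ker q$ and be central. This is impossible, because it maps to a non-trivial rotation in the group of a hyperbolic 2-orbifold. So the base of $\wt Y$ is a surface, with first Betti number at most $b_1(\wt Y)=b_1(\wt Z)$.

This surface covers the base orbifold of $Y$ with degree at most $d$. Thus the base of $Y$ has cone orders at most $d$ and bounded Euler characteristic, and lies in a finite list. Over a given base there are finitely many Seifert fibered spaces with boundary, and finitely many closed ones with bounded Euler number. Lemma \ref{lem:euler} completes the proof.
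\end{proof}

\section{Profinite almost rigidity for 3-manifolds}\label{sec:main}

\subsection{Congruent gluings}

\begin{theorem}\label{thm:gluing}
As $g$ ranges over a congruence class of gluings, $X(g)$ takes only finitely many homeomorphism types.
\end{theorem}

\begin{proof}
For $T\in\TT$, let $B_T=\{h_T\}$ if $T$ is Seifert, and let $B_T$ be a basis of $H_T$ if $T$ is hyperbolic. Put
\[
\A_0=\{a\in\A\mid a_Tx\in\Zh^\times x\text{ for all }T\in\TT\text{ and }x\in B_T\}.
\]
Each $a_T$ is the restriction of an automorphism preserving $\wh H_T$, because the conjugation in Definition \ref{def:congruent} can be removed for any one torus. By Theorem \ref{thm:slopes}, $\A_0$ has finite index in $\A$. So it suffices to treat a set $\OO$ of gluings lying in a single $\A_0$-orbit.

\medskip\noindent\textbf{Step 1: intersection numbers are constant.}
Let $g'=a\cdot g$ with $g,g'\in\OO$ and $a\in\A_0$. For $x\in B_T$ and $y\in B_{T^*}$,
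\[
(g'_Ta_Tx)\cdot(a_{T^*}y)=(a_{T^*}g_Tx)\cdot(a_{T^*}y)=\det(a_{T^*})\,(g_Tx\cdot y).
\]
The left side is a unit times $g'_Tx\cdot y$. Hence the integer $|g_Tx\cdot y|$ does not depend on $g\in\OO$.

\medskip\noindent\textbf{Step 2: the gluings are finite in number modulo twists.}
Let $\tau_T$ be the Dehn twist $x\mapsto x+(h_T\cdot x)h_T$ if $T$ is Seifert, and the identity if $T$ is hyperbolic. For $m\in\Z^{\TT}$, define a gluing $g^m$ by
\[
g^m_T=\tau_{T^*}^{-m_{T^*}}\,g_T\,\tau_T^{m_T}.
\]
We claim that $\OO$ meets only finitely many orbits of this $\Z^\TT$-action. This can be checked one pair $\{T,T^*\}$ at a time.

If both tori are hyperbolic, Step 1 fixes all four matrix entries of $g_T$ up to sign. Otherwise we may assume that $T$ is Seifert. Then $g_T$ is determined by $g_Th_T$ and $\det g_T$, up to precomposition with a power of $\tau_T$. If $T^*$ is hyperbolic, Step 1 fixes both coordinates of $g_Th_T$ up to sign. If $T^*$ is Seifert, write $g_Th_T=p\,h_{T^*}+r\,c$ in a basis $h_{T^*},c$. Step 1 fixes $|r|$, which is non-zero, and $\tau_{T^*}$ changes $p$ by $\pm r$. This proves the claim.

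We may therefore fix $g\in\OO$ and assume that every element of $\OO$ has the form $g^m$. Call a Seifert piece $Y$ \emph{interior} if all its boundary tori belong to $\TT$, and in that case put $m_Y=\sum_{T\subset Y}m_T$.

\medskip\noindent\textbf{Step 3: $X(g^m)$ depends only on the numbers $m_Y$.}
Any two boundary tori $T,T'$ of a Seifert piece are joined by a vertical annulus. A suitably directed twist along it is a homeomorphism of the piece that induces $\tau_T$ on $T$, induces $\tau_{T'}^{-1}$ on $T'$, and fixes the other boundary tori.

Suppose $m_Y=m'_Y$ for all interior pieces $Y$. Composing such twists gives a homeomorphism of $X$ that induces $\tau_T^{m_T-m'_T}$ on every $T\in\TT$. In a Seifert piece that is not interior, a torus outside $\TT$ absorbs the excess. This homeomorphism carries the gluing $g^m$ to $g^{m'}$, so $X(g^m)\cong X(g^{m'})$.

\medskip\noindent\textbf{Step 4: the numbers $m_Y$ are bounded on $\OO$.}
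Let $Y$ be interior. For each $T\subset\partial Y$, choose $y_T\in B_{T^*}$ such that $g_T^{-1}y_T\ne\pm h_T$. This is possible by the definition of a gluing if $T^*$ is Seifert, and because $B_{T^*}$ is a basis otherwise. Since $\tau_{T^*}$ fixes $y_T$, the slopes
\[
s_T^m=(g_T^m)^{-1}y_T\qquad\text{satisfy}\qquad s^m_T=\tau_T^{-m_T}s^0_T .
\]
Let $Z^m$ be the Dehn filling of $Y$ along all the $s_T^m$. None of these slopes is a fiber, so the fibration of $Y$ extends over the closed manifold $Z^m$. In a basis with $h_T\cdot c_T=1$, the map $\tau_T^{-m_T}$ sends $p\,c_T+q\,h_T$ to $p\,c_T+(q-m_Tp)h_T$. It thus lowers $q/p$ by $m_T$, and summing over $T$ gives
\begin{equation}\label{eq:euler}
|e(Z^m)-e(Z^0)|=|m_Y| .
\end{equation}

Now let $g^m\in\OO$, say $g^m=a\cdot g$ with $a\in\A_0$. Then
\[
a_Ts_T^0=a_Tg_T^{-1}y_T=(g_T^m)^{-1}a_{T^*}y_T\in\Zh^\times s_T^m .
\]
So the automorphism of $\wh{\pi_1Y}$ that induces the $a_T$ takes the closed normal subgroup generated by the $s_T^0$ onto the one generated by the $s_T^m$. Hence $\wh{\pi_1Z^m}\cong\wh{\pi_1Z^0}$. By Lemma \ref{lem:euler} and \eqref{eq:euler}, $m_Y$ is bounded.

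Steps 3 and 4 together prove the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Corollary \ref{cor:reduce} and Proposition \ref{prop:geometric}, it remains to show that the non-geometric manifolds in $\M_0$ form a profinitely almost rigid class. Suppose that $N_0,N_1,N_2,\dots$ are pairwise non-homeomorphic members with isomorphic completions. We may assume that all are closed or all are bounded.

Apply Corollary \ref{cor:jsj} to isomorphisms $\wh{\pi_1N_0}\to\wh{\pi_1N_i}$. This labels the pieces and glued tori of each $N_i$ by those of $N_0$, and pieces with the same label have isomorphic completions. By Proposition \ref{prop:geometric}, each label is carried by finitely many homeomorphism types of pieces. Each type admits finitely many labelings of its boundary tori.

After passing to a subsequence, we can therefore identify all the cut-open manifolds with one $(X,\TT)$, respecting the labels. Write $N_i=X(g^{(i)})$. Composing the maps of Corollary \ref{cor:jsj} for $N_j$ with the inverses of those for $N_i$ gives an element $a\in\A$ with $g^{(j)}=a\cdot g^{(i)}$. So these infinitely many distinct manifolds arise from congruent gluings, contrary to Theorem \ref{thm:gluing}. \qed

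\appendix
\section{Theorem \ref{thm:jsj} for manifolds with boundary}\label{app}

We follow the argument of Wilton--Zalesskii. A piece, or a vertex over it, is \emph{minor} if the piece is the twisted $I$-bundle over the Klein bottle. Equivalently, its completed group is virtually abelian. We quote the following from \cite{WZ19}.
\begin{enumerate}
\item[(a)] If the completed group of a piece acts acylindrically on a profinite tree with abelian edge stabilizers, then it fixes a unique vertex (Lemmas 4.4--4.6).
\item[(b)] If $N$ is closed and non-geometric, then the action on $\wh S_N$ is acylindrical (Proposition 4.2). The fixed set of a closed subgroup isomorphic to $\Zh^2$ is a vertex, a single edge, or a path of two edges in which only the middle vertex is minor (Lemma 4.9).
\end{enumerate}

First we extend (b) to a bounded non-geometric $N$, using its double $D$. Each piece $Y$ of $N$ lies in a JSJ-piece $Y^+$ of $D$. This is the double of $Y$ along $Y\cap\partial N$ if $Y$ is Seifert fibered and meets $\partial N$, and is $Y$ itself otherwise. In particular, $Y^+$ is minor exactly when $Y$ is.

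The folding map retracts $D$ onto $N$ and $Y^+$ onto $Y$. Hence $\wh{\pi_1N}$ and $\wh{\pi_1Y}$ embed in $\wh{\pi_1D}$, and $\wh{\pi_1N}\cap\wh{\pi_1Y^+}=\wh{\pi_1Y}$. The vertices and edges of the trees are cosets of vertex and edge groups, so $\wh S_N$ embeds equivariantly in $\wh S_D$. Non-empty fixed sets are subtrees \cite[Section 4.1]{Rib17}, so (b) passes from $D$ to $N$.

Now let $f$ be as in Theorem \ref{thm:jsj}. For a vertex $x$ of $\wh S_N$, let $\Phi(x)$ be the unique vertex of $\wh S_{N'}$ fixed by $f(\mathrm{Stab}\,x)$, as given by (a). The map $\Phi$ is $f$-equivariant. The same construction for $f^{-1}$ gives its inverse, since $\mathrm{Stab}\,x$ fixes no vertex but $x$. Thus $f(\mathrm{Stab}\,x)=\mathrm{Stab}\,\Phi(x)$, and $\Phi$ preserves minor vertices.

Let $x$ and $y$ be joined by an edge with stabilizer $H\cong\Zh^2$. Suppose that $\Phi(x)$ and $\Phi(y)$ are not adjacent. Both are fixed by $f(H)$, so by (b) they are non-minor and $f(H)$ also fixes a minor vertex $\Phi(z)$. Then $H$ fixes $x$, $y$ and the minor vertex $z$. By (b) again, its fixed set is the two-edge path $x,z,y$. This contradicts the fact that $H$ fixes an edge from $x$ to $y$.

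So $\Phi$ preserves adjacency, and by symmetry so does $\Phi^{-1}$. A profinite tree has no loops or multiple edges, so $\Phi$ extends to an $f$-equivariant isomorphism of graphs. \qed

\end{document}
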